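\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\triv}{\mathbf 1}
\newcommand{\absv}{|\cdot|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
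\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Langlands quotients and regular principal series]
{Langlands Quotients and the Parameters of Regular Principal Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Yang, Zhang, and Zhao recently computed the enhanced Langlands
parameter of every constituent of a regular principal series of a
quasi-split $p$-adic group. We give a short proof of their theorem in the
same generality. It uses the compatibility of Solleveld's correspondence
with cuspidal support and with the Langlands classification, an inequality
from the representation theory of $\mathfrak{sl}_2$, and a counting
argument. No computation with Hecke algebras or perverse sheaves is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

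The constituents of a principal series share one infinitesimal parameter,
so their Langlands parameters can differ only in the monodromy and the
enhancement. One would like to read these two invariants from the Jacquet
module. For the socle of a regular principal series, the question whether
the monodromy vanishes arose in the work of Bella\"iche and Chenevier
\cite[Section~6.6]{BC09}.

When the inducing character is regular, the Jacquet modules are known.
Rodier \cite{Rod81}, for split groups, and Luo \cite{Luo21}, in general,
labelled the constituents by the chambers of a hyperplane arrangement with
one wall for each co-rank-one reducibility.

The Langlands correspondence for principal series goes back to Kazhdan and
Lusztig \cite{KL87} and Reeder \cite{Ree02}. Solleveld \cite{Sol25}
constructed it for all quasi-split groups and established its expected
properties. He also showed that these properties determine the unenhanced
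parameter of a representation.

Li, Yang, Zhang, and Zhao \cite[Theorem~1.2]{LYZZ26} matched the two
classifications. They proved that the monodromy is the sum of one root
vector for each wall having the chamber on its positive side, and that the
enhancement is trivial. Their proof follows a constituent through the
construction of the correspondence. It passes to affine and graded Hecke
algebras, compares Hecke labels with the poles of the $\mu$-function,
computes weights of standard modules by equivariant localization, and
inverts a multiplicity formula given by intersection cohomology.

We prove the same theorem without entering that construction. Besides the
chamber parametrization, we use only the general properties of the
correspondence listed in Theorem~\ref{thm:llc}, none of which refers to
regular characters or to chambers. The main one is compatibility with the
Langlands classification of parameters, in the sense of Heiermann
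\cite{Hei06} and Silberger and Zink \cite{SZ18}.

The argument runs from parameters to representations. For each set $J$ of
walls we write down a parameter with monodromy supported on $J$ and trivial
enhancement. Let $f(J)$ be the set of walls that have the chamber of the
corresponding constituent on their positive side. A Langlands quotient
embeds in the representation induced from the opposite parabolic subgroup,
and this gives $f(J)\subseteq J$. Since $f$ is injective, it is the
identity. In particular all constituents have been accounted for, so no
component group has to be examined.

\subsection{Notation and the main theorem}

Throughout, $F$ is a non-archimedean local field of characteristic zero and
$G$ is a connected quasi-split reductive $F$-group with a fixed Whittaker
datum. We choose an $F$-Borel subgroup $B=TU$ and denote by $S$ the maximal
split subtorus of $T$, by $W$ the relative Weyl group, and by $C^+$ the open
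dominant chamber in $\fa_T^*=X^*(S)\otimes\R$. By a \emph{relative coroot}
we mean the coroot $a\in\fa_T=X_*(S)\otimes\R$ of a reduced relative root.
The Levi subgroup containing $T$ with relative coroots $\pm a$ is written
$M_a$. Parabolic induction and the Jacquet functor $r_B$ are normalized, and
$I(\eta)=\Ind_B^G(\eta)$ for a smooth character $\eta$ of $T(F)$.

For $x\in\fa_T^*$, let $\absv^x$ be the positive character of $T(F)$ whose
pullback by each $y\in X_*(S)$ is $\absv^{\langle x,y\rangle}$. Fix a smooth
character $\chi$ of $T(F)$ that is \emph{regular}, meaning that its
stabilizer in $W$ is trivial. Factor it as
\[
 \chi=\chi_u\,\absv^\nu,\qquad \chi_u\text{ unitary},\quad \nu\in\fa_T^*.
\]
If $\langle\nu,a\rangle=0$, then $\Ind_{B\cap M_a}^{M_a}(\chi)$ is
irreducible. Indeed, it is a twist of a unitary representation, and its
endomorphisms are scalar by Frobenius reciprocity and regularity. The
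following definition therefore selects one coroot from each pair $\pm a$ at
which reducibility occurs.

\begin{definition}[Walls and chambers]
Let $\cS(\chi)$ be the set of relative coroots $a$ such that
$\langle\nu,a\rangle>0$ and $\Ind_{B\cap M_a}^{M_a}(\chi)$ is reducible.
Let $\Ch(\chi)$ be the set of connected components of the complement in
$\fa_T^*$ of the walls $\ker a$, $a\in\cS(\chi)$. For $\Gamma\in\Ch(\chi)$
put
\[
 J(\Gamma)=\{a\in\cS(\chi):\Gamma\subset\cH_a^+\},\qquad
 \cH_a^+=\{x\in\fa_T^*:\langle x,a\rangle>0\}.
\]
\end{definition}

An intersection of half-spaces is connected, so $J(\Gamma)$ determines
$\Gamma$. The constituent of $I(\chi)$ labelled by $\Gamma$ is denoted by
$\pi_\Gamma$; it is characterized by
\begin{equation}\label{eq:jacquet}
 r_B(\pi_\Gamma)=\bigoplus_{v\in W,\ vC^+\subset\Gamma}\chi^v,
 \qquad \chi^v=\chi\circ\Ad(v).
\end{equation}

On the dual side, let ${}^LG=G^\vee\rtimes W_F$, where $W_F$ preserves a
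pinning with Borel pair $T^\vee\subset B^\vee=T^\vee U^\vee$. The parameter
$\widehat\eta:W_F\to{}^LT$ of a character $\eta$ is normalized as in
\cite{LYZZ26}: a uniformizer $\varpi_F$ corresponds to a geometric Frobenius
element $\mathrm{Fr}_F$, and $\|\mathrm{Fr}_F\|=|\varpi_F|$. Put
\[
 A=\bigl((T^\vee)^{W_F}\bigr)^\circ.
\]
Restricting $X_*(S)\subset X^*(T^\vee)$ to $A$ identifies $\fa_T$ with
$X^*(A)\otimes\R$, and hence $\fa_T^*$ with
$X_*(A)\otimes\R\subset\Lie(A)$. Twisting a character by $\absv^x$
multiplies its parameter by $w\mapsto\|w\|^x:=\exp(x\log\|w\|)\in A$. We may
thus choose representatives with
\begin{equation}\label{eq:polar}
 \widehat\chi(w)=\|w\|^\nu u(w),\qquad u=\widehat{\chi_u}\ \text{bounded}.
\end{equation}
The group $H=Z_{G^\vee}(u(W_F))$ contains $A$ and is reductive
\cite[Section~10]{Kot84}.

For $a\in\cS(\chi)$, let $\iota(a)$ be the root of $(H^\circ,A)$ that is a
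negative multiple of $a$. Its existence is proved in
Proposition~\ref{prop:rank-one}, and it is unique because the root system of
$H^\circ$ is reduced. This is the root called $\iota(a)$ in \cite{LYZZ26}.
There its direction is specified by the function
$\eta\mapsto\eta(y(\varpi_F^{-1}))$ on unramified characters, where
$y\in X_*(S)$ is a positive multiple of $a$. If
$\widehat\eta(\mathrm{Fr}_F)=t\rtimes\mathrm{Fr}_F$ with $t\in A$, that
function has the value $y(t)^{-1}$, so its direction is $-a$.

The infinitesimal parameter and the monodromy of an $L$-parameter
$\phi:W_F\times\SL_2(\C)\to{}^LG$ are
\[
 \widetilde\phi(w)=\phi\bigl(w,\diag(\|w\|^{1/2},\|w\|^{-1/2})\bigr),
 \qquad
 N_\phi=d(\phi|_{\SL_2})\begin{psmallmatrix}0&1\\0&0\end{psmallmatrix}.
\]
They satisfy $\Ad(\widetilde\phi(w))N_\phi=\|w\|N_\phi$. Enhancements of
$\phi$ are the irreducible representations of
$\mathcal R_\phi=\pi_0\bigl(Z_{G^\vee}(\phi)/Z(G^\vee)^{W_F}\bigr)$.

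\begin{theorem}[Li--Yang--Zhang--Zhao]\label{thm:main}
For each $a\in\cS(\chi)$, choose a nonzero vector $X_{-\iota(a)}$ in the
one-dimensional $-\iota(a)$-root space of $\Lie(H)$. For every
$\Gamma\in\Ch(\chi)$, the enhanced parameter of $\pi_\Gamma$ under the
principal-series correspondence has a representative
$(\phi_\Gamma,\rho_\Gamma)$ with
\begin{equation}\label{eq:main}
 \widetilde\phi_\Gamma=\widehat\chi,\qquad
 N_{\phi_\Gamma}=\sum_{a\in J(\Gamma)}X_{-\iota(a)},\qquad
 \rho_\Gamma=\triv.
\end{equation}
The group $Z_{G^\vee}(\widehat\chi(W_F))^\circ$ is the torus $A$, and the
sums obtained from different choices of root vectors are conjugate under it.
\end{theorem}

\begin{corollary}[The socle]\label{cor:socle}
The socle of $I(\chi)$ is irreducible. Its enhancement is trivial, and its
monodromy is the sum of the $X_{-\iota(a)}$ over those $a\in\cS(\chi)$ that
are positive for $B$. The monodromy vanishes exactly when there is no such
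$a$.
\end{corollary}

Section~\ref{sec:chambers} locates the chamber of a Langlands quotient, and
Section~\ref{sec:parameters} constructs the candidate parameters. Neither
section uses the correspondence for $G$. It enters in
Section~\ref{sec:rank-one}, where we match walls with roots.
Section~\ref{sec:proof} completes the proof and illustrates it for
$\mathrm{GL}_3$. Lemma~\ref{lem:centralizer} and
Proposition~\ref{prop:rank-one} correspond to parts of
\cite[Lemma~3.1 and Proposition~4.2]{LYZZ26}. We prove them differently, and
no result of that paper is used.

\section{Chambers and Langlands quotients}\label{sec:chambers}

The representations $\pi_\Gamma$ are supplied by the following result; see
\cite{Rod81} and \cite[Theorem~3.4]{Luo21}.

\begin{theorem}[Rodier; Luo]\label{thm:chambers}
The representation $I(\chi)$ is multiplicity free, and there is a bijection
$\Gamma\mapsto\pi_\Gamma$ from $\Ch(\chi)$ onto the set of its irreducible
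constituents for which \eqref{eq:jacquet} holds.
\end{theorem}

A Levi $F$-subgroup containing $T$ is again quasi-split, and $\chi$ is
regular for it. Everything we state for $G$ therefore applies to such
subgroups as well.

The $F$-Borel subgroups containing $T$ correspond to the Weyl chambers
$C\subset\fa_T^*$. We write $B_C$ for the one whose positive coroots are
positive on $C$.

\begin{lemma}\label{lem:embedding}
The constituent $\pi_\Gamma$ embeds in $\Ind_{B_C}^G(\chi)$ if and only if
$C\subset\Gamma$. In particular, it does so for at least one $C$.
\end{lemma}

\begin{proof}
Write $C=vC^+$. Then $B_C=vBv^{-1}$, and left translation by a
representative of $v$ identifies $\Ind_{B_C}^G(\chi)$ with $I(\chi^v)$. The
characters $\chi^v$ are pairwise distinct, so the claim follows from
Frobenius reciprocity and \eqref{eq:jacquet}.
\end{proof}

For $\mu\in\fa_T^*$, let $P_\mu=L_\mu U_\mu$ be the parabolic subgroup
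containing $T$ defined by $\mu$. Thus the relative coroots $a$ of $L_\mu$
are those with $\langle\mu,a\rangle=0$, and the roots in $U_\mu$ correspond
to those with $\langle\mu,a\rangle>0$. The character $\absv^\mu$ extends to
a positive character of $L_\mu(F)$.

Let $\tau$ be an irreducible representation of $L_\mu(F)$ such that
$\tau\otimes\absv^{-\mu}$ is tempered. Then $\Ind_{P_\mu}^G(\tau)$ has a
unique irreducible quotient, the Langlands quotient. It is the image of the
standard intertwining operator to $\Ind_{P_{-\mu}}^G(\tau)$; see
\cite[Section~VII.4]{Ren10}.

\begin{proposition}[The chamber of a Langlands quotient]\label{prop:quotient}
Suppose in addition that $\tau$ is a constituent of
$\Ind_{B\cap L_\mu}^{L_\mu}(\chi)$, and let $\pi_\Gamma$ be the Langlands
quotient of $\Ind_{P_\mu}^G(\tau)$. If $a\in\cS(\chi)$ and
$\langle\mu,a\rangle>0$, then $a\notin J(\Gamma)$.
\end{proposition}

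\begin{proof}
By Lemma~\ref{lem:embedding} for $L_\mu$, the representation $\tau$ embeds
in $\Ind_{B'}^{L_\mu}(\chi)$ for some $F$-Borel subgroup $B'\supset T$ of
$L_\mu$. Write $B'U_{-\mu}=B_C$. Induction in stages gives
\[
 \pi_\Gamma\hookrightarrow\Ind_{P_{-\mu}}^G(\tau)
 \hookrightarrow\Ind_{B_C}^G(\chi),
\]
so $C\subset\Gamma$ by the same lemma for $G$. If $\langle\mu,a\rangle>0$,
the root with coroot $-a$ occurs in $U_{-\mu}\subset B_C$. Hence $a$ is
negative on $C$, and $a\notin J(\Gamma)$.
\end{proof}

\section{Parameters with regular infinitesimal part}\label{sec:parameters}

Regularity is used on the dual side only through the next lemma.

\begin{lemma}\label{lem:centralizer}
We have $Z_{G^\vee}(\widehat\chi(W_F))=(T^\vee)^{W_F}$.
\end{lemma}

\begin{proof}
Let $g$ centralize $\widehat\chi(W_F)$. By the Bruhat decomposition,
$g\in U^\vee nU^\vee$ for a unique $n\in N_{G^\vee}(T^\vee)$. Conjugation by
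$\widehat\chi(w)\in{}^LT$ preserves $U^\vee$ and $N_{G^\vee}(T^\vee)$, so by
uniqueness it fixes $n$. The image of $n$ in the Weyl group of $G^\vee$ is
therefore $W_F$-invariant, that is, an element of $W$, and this element
fixes the class of $\widehat\chi$. The correspondence for $T$ is
$W$-equivariant \cite[Lemma~5.1]{Sol25}, so regularity gives $n\in T^\vee$.
Thus $g\in B^\vee$.

The same argument places $g$ in the opposite Borel subgroup, so
$g\in T^\vee$. Finally, an element of $T^\vee$ commutes with
$\widehat\chi(W_F)$ exactly when it is fixed by $W_F$.
\end{proof}

The operator $\ad\nu$ is diagonalizable with real eigenvalues. It defines a
grading
\[
 \Lie(H)=\bigoplus_{c\in\R}\fh_c,\qquad
 \fh_c=\{X\in\Lie(H):[\nu,X]=cX\}.
\]
This grading can be described by $\widehat\chi$ alone:
\begin{equation}\label{eq:grading}
 \fh_c=\{X\in\Lie(G^\vee):
   \Ad(\widehat\chi(w))X=\|w\|^cX\text{ for all }w\in W_F\}.
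\end{equation}
One inclusion is immediate from \eqref{eq:polar}. For the other, the
right-hand side is stable under $\ad\nu$, so it suffices to consider a
nonzero element $X$ of it with $[\nu,X]=dX$. Then
$\Ad(u(w))X=\|w\|^{c-d}X$. Since $u$ is bounded, $d=c$ and $X\in\Lie(H)$.

Lemma~\ref{lem:centralizer} and \eqref{eq:grading} give
\begin{equation}\label{eq:degree-zero}
 \fh_0=\Lie(A).
\end{equation}
Hence $A$ is a maximal torus of $H^\circ$, and $\fh_1$ is the sum of the
one-dimensional root spaces indexed by
\[
 \Sigma=\{\beta\text{ a root of }(H^\circ,A):\langle\nu,\beta\rangle=1\}.
\]
Choose a nonzero root vector $X_\beta$ for each $\beta\in\Sigma$.

For $K\subseteq\Sigma$, put $N_K=\sum_{\beta\in K}X_\beta\in\fh_1$. The
graded Jacobson--Morozov theorem \cite[Section~2]{GR10} provides a
homomorphism $r_K:\SL_2(\C)\to H^\circ$ whose differential sends the
standard triple to
\[
 (N_K,h_K,N_K^-)\in\fh_1\times\fh_0\times\fh_{-1}.
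\]
For $K=\varnothing$ it is the trivial homomorphism. By
\eqref{eq:degree-zero}, $h_K$ is the differential of a cocharacter of $A$.
The element
\[
 \mu_K=\nu-\tfrac12h_K\in\fa_T^*
\]
commutes with all three members of the triple. We can therefore define an
$L$-parameter by
\begin{equation}\label{eq:phiK}
 \phi_K(w,g)=\|w\|^{\mu_K}\,u(w)\,r_K(g).
\end{equation}
By construction, $\widetilde\phi_K=\widehat\chi$ and $N_{\phi_K}=N_K$.

\begin{proposition}[The Langlands exponent]\label{prop:exponent}
The parameters $\phi_K$, $K\subseteq\Sigma$, are pairwise nonconjugate, and
\begin{equation}\label{eq:inequality}
 \langle\mu_K,\beta\rangle\geq1\qquad
 \text{for all }\beta\in\Sigma\setminus K.
\end{equation}
\end{proposition}

\begin{proof}
An element conjugating $\phi_K$ to $\phi_{K'}$ centralizes
$\widehat\chi(W_F)$, so it commutes with $A$ by
Lemma~\ref{lem:centralizer}. The same $A$-weights then occur in $N_K$ and
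$N_{K'}$, which means that $K=K'$.

Let $\beta\in\Sigma$ satisfy $\langle h_K,\beta\rangle>0$. In a
finite-dimensional $\mathfrak{sl}_2$-module, every vector of positive weight
lies in the image of the raising operator. Hence $X_\beta\in[N_K,\Lie(H)]$.
Comparing degrees and using \eqref{eq:degree-zero}, we get
\[
 X_\beta\in[N_K,\fh_0]=[N_K,\Lie(A)]
 \subseteq\bigoplus_{\gamma\in K}\C X_\gamma,
\]
so $\beta\in K$. For $\beta\in\Sigma\setminus K$ we thus have
$\langle\mu_K,\beta\rangle=1-\frac12\langle h_K,\beta\rangle\geq1$.
\end{proof}

\section{The correspondence and rank-one reducibility}\label{sec:rank-one}

A root of $(G^\vee,T^\vee)$ is an absolute coroot of $G$. It has the same
restriction to $A$ as its Galois average, which is a positive multiple of
the corresponding relative coroot. Consequently the nonzero weights of $A$
on $\Lie(G^\vee)$ are positive multiples of relative coroots. Moreover,
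${}^LL_\mu$ is the centralizer of $\mu$ in ${}^LG$, and $\Lie(M_a^\vee)$ is
the sum of the weight spaces with weights in $\R a$.

We need the following facts about the principal-series correspondence. They
hold for every quasi-split group and every Whittaker datum.

\begin{theorem}[Solleveld]\label{thm:llc}
The principal-series correspondence is a bijection
$(\phi,\rho)\mapsto\pi(\phi,\rho)$ from a set $\Phi_e(G,T)$ of conjugacy
classes of enhanced parameters onto the set of isomorphism classes of
irreducible constituents of the representations $I(\eta)$. It has these
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\widetilde\phi$ takes values in ${}^LT$, then
$(\phi,\triv)\in\Phi_e(G,T)$.
\item The representation $\pi(\phi,\rho)$ is a constituent of $I(\eta)$ if
and only if $\widetilde\phi$ is $G^\vee$-conjugate to $\widehat\eta$.
\item Let $(\phi,\rho)\in\Phi_e(G,T)$ and suppose that
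$\phi(w,g)=\|w\|^\mu\phi_b(w,g)$, where $\mu\in\fa_T^*$ and $\phi_b$ is a
parameter for $L_\mu$ that is bounded on $W_F$. Then $\pi(\phi,\rho)$ is the
Langlands quotient of $\Ind_{P_\mu}^G(\tau)$, where $\tau$ has parameter
$\phi$ under the correspondence for $L_\mu$ and $\tau\otimes\absv^{-\mu}$ is
tempered.
\end{enumerate}
\end{theorem}

\begin{proof}
The bijection is \cite[Theorem~7.1]{Sol25}. Its domain is described in
\cite[Introduction and Section~4]{Sol25}: up to conjugacy $\widetilde\phi$
takes values in ${}^LT$, and $\rho$ occurs in the homology of the associated
variety of Borel subgroups. That variety is nonempty, so the trivial
representation occurs in its homology in degree zero. This gives (i).

Part (ii) is compatibility with cuspidal support
\cite[Theorem~A(c)]{Sol25}, since the cuspidal support of an element
$(\phi,\rho)$ of $\Phi_e(G,T)$ is the class of $\widetilde\phi$
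\cite[Section~4]{Sol25}.

Part (iii) is compatibility with the Langlands classification
\cite[Theorem~A(e) and Section~7]{Sol25}. It is stated there for standard
parabolic subgroups. Conjugation by $W$ makes $\mu$ dominant, and
$(P_\mu,\phi_b,\mu)$ is then the standard triple attached to $\phi$ in
\cite[Theorem~4.6]{SZ18}.
\end{proof}

\begin{remark}[Normalization]
In \cite[Section~3]{LYZZ26}, Solleveld's construction is applied with the
torus correspondence $\eta\mapsto C^\vee\circ\widehat\eta$, where $C^\vee$
is the Chevalley involution, and the resulting parameters are composed with
$C^\vee$ again. This involution preserves ${}^LT$, each ${}^LL_\mu$,
boundedness, and trivial enhancements. Properties (i)--(iii) involve the
torus correspondence only through the parameters of $\eta$ and $\absv^\mu$,
on which the two involutions cancel. They therefore hold as stated in that
normalization.
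\end{remark}

Applying the theorem to the groups $M_a$ identifies $\Sigma$, without any
knowledge of where the reducibility points lie.

\begin{proposition}[Walls and roots]\label{prop:rank-one}
The map $a\mapsto a/\langle\nu,a\rangle$ is a bijection from $\cS(\chi)$
onto $\Sigma$. In particular $\iota(a)$ exists, and
$-\iota(a)=a/\langle\nu,a\rangle$.
\end{proposition}

\begin{proof}
Every $\beta\in\Sigma$ is a positive multiple of a unique relative coroot
$a$. Since $\langle\nu,\beta\rangle=1$, we have $\langle\nu,a\rangle>0$ and
$\beta=a/\langle\nu,a\rangle$. It remains to show, for a relative coroot $a$
with $\langle\nu,a\rangle>0$, that
\[
 a\in\cS(\chi)\quad\Longleftrightarrow\quad a/\langle\nu,a\rangle\in\Sigma.
\]
Neither condition changes when $G$ is replaced by $M_a$. For the first this
is the definition, and for the second it follows from the description of
$\Lie(M_a^\vee)$ above. So assume $G=M_a$. The claim is now that $I(\chi)$
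is reducible if and only if $\Sigma\ne\varnothing$.

If $\Sigma\neq\varnothing$, then $\pi(\phi_\varnothing,\triv)$ and
$\pi(\phi_\Sigma,\triv)$ are distinct constituents of $I(\chi)$, by
Proposition~\ref{prop:exponent} and Theorem~\ref{thm:llc}(i)--(ii).

If $\Sigma=\varnothing$, then $\fh_1=0$. By Theorem~\ref{thm:llc}(ii) and
\eqref{eq:grading}, every constituent has zero monodromy, so its parameter
is $\phi_\varnothing=\|\cdot\|^\nu u$. Here $L_\nu=T$, and
Theorem~\ref{thm:llc}(iii) shows that every constituent is the Langlands
quotient of $\Ind_{P_\nu}^G(\chi)$. As $I(\chi)$ is multiplicity free, it is
irreducible.
\end{proof}

\section{Proof of the main theorem and consequences}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the bijection $a\mapsto-\iota(a)$ of Proposition~\ref{prop:rank-one} to
index the objects of Section~\ref{sec:parameters} by subsets
$J\subseteq\cS(\chi)$. Thus
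\[
 \widetilde\phi_J=\widehat\chi,\qquad
 N_{\phi_J}=\sum_{a\in J}X_{-\iota(a)}.
\]
By Theorem~\ref{thm:llc}(i)--(ii), the representation $\pi(\phi_J,\triv)$ is
defined and is a constituent of $I(\chi)$. Let $\Gamma_J$ be its chamber,
and put $f(J)=J(\Gamma_J)$. The map $f$ on subsets of $\cS(\chi)$ is
injective, because the $\phi_J$ are pairwise nonconjugate, the
correspondence is a bijection, and $J(\Gamma)$ determines $\Gamma$.

We claim that
\begin{equation}\label{eq:containment}
 f(J)\subseteq J.
\end{equation}
The parameter $(w,g)\mapsto u(w)r_J(g)$ is bounded on $W_F$ and centralizes
$\mu_J$. Hence Theorem~\ref{thm:llc}(iii) applies to \eqref{eq:phiK} with
$\mu=\mu_J$, and exhibits $\pi_{\Gamma_J}$ as the Langlands quotient of
$\Ind_{P_\mu}^G(\tau)$. Since $\widetilde\phi_J=\widehat\chi$, part (ii) for
$L_\mu$ shows that $\tau$ is a constituent of
$\Ind_{B\cap L_\mu}^{L_\mu}(\chi)$. Now let $a\in\cS(\chi)\setminus J$. As
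$a$ is a positive multiple of $-\iota(a)$, inequality \eqref{eq:inequality}
gives $\langle\mu_J,a\rangle>0$. Proposition~\ref{prop:quotient} then gives
$a\notin f(J)$, which proves the claim.

Suppose that $f$ is not the identity, and take a minimal $J$ with
$f(J)\neq J$. By \eqref{eq:containment}, $f(J)$ is a proper subset of $J$,
so $f(f(J))=f(J)$. This contradicts injectivity. Therefore
\begin{equation}\label{eq:identity}
 J(\Gamma_J)=J\qquad\text{for every }J\subseteq\cS(\chi).
\end{equation}
Given any chamber $\Gamma$, apply this to $J=J(\Gamma)$. We obtain
$\Gamma_J=\Gamma$, that is,
\[
 \pi_\Gamma=\pi(\phi_{J(\Gamma)},\triv).
\]
This is \eqref{eq:main}.

Lemma~\ref{lem:centralizer} gives
$Z_{G^\vee}(\widehat\chi(W_F))^\circ=A$. For the conjugacy assertion,
consider a real linear relation $\sum_{a\in\cS(\chi)}c_aa=0$. Put
$J=\{a:c_a>0\}$ and choose $x\in\Gamma_J$. By \eqref{eq:identity}, we have
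$c_a\langle x,a\rangle>0$ whenever $c_a\neq0$, so all $c_a$ vanish. The
characters $-\iota(a)$ of $A$ are thus linearly independent, and they define
a surjection $A\to(\C^\times)^{\cS(\chi)}$. Hence $A$ rescales the vectors
$X_{-\iota(a)}$ independently by arbitrary nonzero scalars.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:socle}]
By Lemma~\ref{lem:embedding} and multiplicity one, the socle is $\pi_\Gamma$
for the chamber $\Gamma\supset C^+$. For this chamber, $J(\Gamma)$ consists
of the positive coroots in $\cS(\chi)$. Now apply \eqref{eq:main}.
\end{proof}

\begin{remark}
The linear independence of $\cS(\chi)$, due to Rodier
\cite[Proposition~3]{Rod81} and Luo \cite[Theorem~4.1]{Luo21}, was not
assumed; it came out of \eqref{eq:identity}. The proof also shows that
\eqref{eq:main} holds for any system of correspondences, for $G$ and its
Levi subgroups, that has the properties in Theorem~\ref{thm:llc}.
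\end{remark}

\subsection{The case of \texorpdfstring{$\mathrm{GL}_3$}{GL3}}

Take $G=\mathrm{GL}_3$ with $B$ upper triangular, and $\chi=\absv^\nu$ with
$\nu=(1,0,-1)$. Then $\cS(\chi)$ consists of the simple coroots $a_1,a_2$.
With $E_{ij}$ the matrix units, the construction of
Section~\ref{sec:parameters} gives
\[
\begin{array}{c|c|c|c}
 J&N_J&h_J&\mu_J\\ \hline
 \varnothing&0&(0,0,0)&(1,0,-1)\\
 \{a_1\}&E_{12}&(1,-1,0)&(1/2,\,1/2,\,-1)\\
 \{a_2\}&E_{23}&(0,1,-1)&(1,\,-1/2,\,-1/2)\\
 \{a_1,a_2\}&E_{12}+E_{23}&(2,0,-2)&(0,0,0)
\end{array}
\]
In the first row both coroots are positive on $\mu_J$, so both are negative
on $\Gamma_J$. This is the chamber of the trivial representation. In the
second row $a_2$ is positive on $\mu_J$ and hence negative on $\Gamma_J$.
One of the two chambers with this property has been used by the first row,
so $a_1$ is positive on $\Gamma_J$. The third row is symmetric. The dominant
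chamber is left for the last row, whose parameter is that of the Steinberg
representation.

\end{document}
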